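# Sharp asymptotics and a Shannon theorem for the entropy of random walk range

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G=(V,E)$ be an infinite connected graph with degrees at most $d$. Let $(X_t)$ be simple random walk from $o\in V$, and let $R_n=\{X_0,\dots,X_n\}$. Put
$$p_n(A)=P_o(R_n=A),\qquad I_n=-\log p_n(R_n),\qquad H_n=E_oI_n .$$
Thus $H_n$ is the entropy of the range. We write $\tau_A$ and $\tau_A^+$ for the first time $t\ge0$, respectively $t\geq 1$, at which the walk is in $A$. The graph is *uniformly recurrent* if $\varepsilon(s):=\sup_xP_x(\tau_x^+>s)\to0$.

### Previous results

* Benjamini, Kozma, Yadin and Yehudayoff [2] showed that on $\mathbb Z$, $\mathbb Z^2$ and $\mathbb Z^k$ ($k\ge3$), $H_n$ has order $\log n$, $n/\log^2n$ and $n$ respectively, up to constant factors.
* Windisch [12] proved that $H_n\asymp E|R_n|$ on uniformly transient graphs. He proved that $H_n=o(E|R_n|)$ on uniformly recurrent graphs satisfying a subexponential growth condition. On vertex-transitive graphs this gives a dichotomy: $H_n\asymp n$ if $G$ is transient, and $H_n=o(E|R_n|)$ otherwise.
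* Chen, Xie and Zhao [3] proved that for random walks on groups, $H_n/n$ converges and $I_n/n$ converges almost surely to the same limit. For recurrent walks this limit is zero.
* Okada [9] and Deligiannidis, Gouëzel and Kosloff [4] obtained the mean asymptotics and a strong law for the size of the boundary of the planar range. These results do not determine the asymptotics of its entropy.

Windisch asked for precise estimates of $H_n$ on vertex-transitive graphs, and for a Shannon theorem for $I_n$. He also asked whether his growth condition is needed, and whether a uniformly recurrent graph can violate it [12, Remarks 5.4 and 5.5].

### New results

A vertex-transitive graph is recurrent exactly when its volume growth is linear or quadratic [13, §5].

**Theorem 1.** *Let $G$ be vertex-transitive. There is a constant $h=h(G)\in(0,\infty)$ such that, with*
$$a_n=\begin{cases}\log n&\text{if $G$ has linear growth},\\ h\,n/\log^2n&\text{if $G$ has quadratic growth},\\ h\,n&\text{if $G$ is transient},\end{cases}$$
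*we have $I_n/a_n\to1$ in $L^1$. In particular $H_n\sim a_n$. In the last two cases, $I_n/a_n\to1$ also almost surely.*

The main case is quadratic growth. To my knowledge, both the existence of the constant and the Shannon theorem are new even for $\mathbb Z^2$. The transient case is a routine adaptation of [3], included for completeness. No almost sure statement is claimed for linear growth.

On $\mathbb Z^2$ we also determine the fluctuations in the Shannon theorem. Let $\gamma$ be the renormalized self-intersection local time of standard planar Brownian motion over $\{0\le s<t\le1\}$.

**Theorem 2.** *On $\mathbb Z^2$, with $h=h(\mathbb Z^2)$,*
$$E\Big|I_n-H_n-\frac{2h}{\pi\log n}\big(|R_n|-E|R_n|\big)\Big|=o\Big(\frac n{\log^3n}\Big).$$
*Consequently $\dfrac{\log^3n}{n}(I_n-H_n)$ converges in law to $-4\pi h\gamma$.*

Finally, we remove Windisch's growth hypothesis. Let $\partial A$ be the exterior vertex boundary of $A$. Put $r_n=E_o|R_n|$ and $b_n=E_o|\partial R_n|$.

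**Theorem 3.** *For every $G$ as above, every $o$ and all $n,s\ge1$,*
$$H_n\le b_n+b_n\log(1+r_n/b_n),\qquad b_n\le d^2\varepsilon(s)r_n+ds. \tag{1}$$
*Hence $H_n/r_n\to0$ if and only if $b_n/r_n\to0$. If $G$ is uniformly recurrent, then $H_n/r_n\to0$ uniformly in $o$, and spheres of radius $k$ have size $e^{o(k)}$, uniformly in the centre.*

### Standard facts

Constants $c,C$ may depend on $G$. We write $P^t(x,y)$ for the transition probabilities, and $X[s,t]$ for the path $(X_s,\dots,X_t)$ or its vertex set. Gibbs' inequality says that $H(Y)\le E[-\log\nu(Y)]$ for every subprobability measure $\nu$. We use basic electrical network theory, in particular
$$E_x\#\{t<\tau_z:X_t=y\}\le d\,R_{\rm eff}(y,z). \tag{2}$$
We also use the following published results.

**(F1)** We have $H_n\ge(b_n/d-1)/d$ and $\inf_o r_n\ge c\sqrt n$. See [2] and [12, Corollary 3.2 and Proposition 2.3].

**(F2)** If $G$ is vertex-transitive with growth of degree $D\in\{1,2\}$, then $\operatorname{Aut}(G)$ contains a copy of $\mathbb Z^D$ with finitely many orbits. See [11] and [13, §5]. This action is free, since a nontrivial stabilizer would lower the degree of growth.

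**(F3)** For such graphs, the local limit theorem for periodic graphs [6] gives $P^t(x,y)\le C(t+1)^{-D/2}$. It also shows that $g_n:=\sum_{t\le n}P^t(o,o)$ satisfies $g_n\asymp\sqrt n$ if $D=1$, and $g_n\sim\kappa\log n$ for some $\kappa>0$ if $D=2$.

**(F4)** On $\mathbb Z^2$, $P_0(\tau_0^+>n)\sim\pi/\log n$. If $v$ has even coordinate sum, then $|P^t(0,x+v)-P^t(0,x)|\le C|v|t^{-3/2}$. See [7]. The variables $\frac{\log^2n}{n}(|R_n|-E|R_n|)$ converge in law to $-2\pi^2\gamma$ [8, Theorem 6.1] and are bounded in $L^2$ [1, §2].

The main idea is to approximate $I_n$ by a sum of local terms, one for each tile that is visited but not covered. The multiscale coding in Lemma 7 comes from [2]. Decompositions at first and last visits are classical in the study of the range; compare [4, 9].

## 2. Proof of Theorem 3

We use the standard percolation weighting of lattice animals. In site percolation with parameter $p$, the cluster of $o$ equals a given finite connected set $A\ni o$ with probability $p^{|A|}(1-p)^{|\partial A|}$. Gibbs' inequality gives
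$$H_n\le-r_n\log p-b_n\log(1-p).$$
Taking $p=r_n/(r_n+b_n)$ proves the first inequality in (1).

For neighbours $x,y$ we have $P_x(\tau_y>s)\le dP_y(\tau_y^+>s+1)\le d\varepsilon(s)$. So a vertex first visited by time $n-s$ has, in conditional expectation, at most $d^2\varepsilon(s)$ neighbours outside $R_n$. At most $s$ vertices are first visited later. This proves the second inequality. The assertions about $H_n/r_n$ follow from (1) and (F1).

Now suppose that the sphere $S$ of radius $k$ about $x$ has at least $e^{2\eta k}$ vertices, where $\eta>0$. Take a breadth-first spanning tree of the ball. Let $|v|$ be the depth of $v$, and $N(v)$ the number of vertices of $S$ in its subtree. Choose $v$ maximizing $N(v)e^{-\eta(k-|v|)}$.

Comparison with the root gives $N(v)\ge e^{\eta k}$, so $j:=k-|v|\ge\eta k/\log d$. A descendant $w$ that is $i$ levels below $v$ has $N(w)/N(v)\le e^{-\eta i}$. The unit flow from $v$ to $S$ that sends $N(w)/N(v)$ into each descendant $w$ therefore has energy at most $\sum_{i\ge1}e^{-\eta i}\le1/\eta$. Hence
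$$\varepsilon(j)\ge P_v(\tau_S<\tau_v^+)\ge\eta/d .$$
Under uniform recurrence this bounds $k$, independently of $x$. ∎

## 3. Subadditivity and the transient case

From now on $G$ is vertex-transitive of degree $d$. Following [3], let $J_{s,t}$ be
$$-\log P_x(R_{t-s}=A,\ X_{t-s}=y)\quad\text{evaluated at }(x,A,y)=(X_s,X[s,t],X_t).$$
The Markov property gives $J_{s,u}\le J_{s,t}+J_{t,u}$. Also $0\le J_{s,t}\le(t-s)\log d$. By transitivity, $(J_{s,s+k})_{k\ge0}$ is independent of $X[0,s]$, and its law does not depend on $s$. Since $X_n\in R_n$,
$$I_n\le J_{0,n},\qquad Ee^{J_{0,n}-I_n}\le\sum_A|A|\,p_n(A)\le n+1. \tag{3}$$

The subadditive ergodic theorem, in Liggett's form, shows that $J_{0,n}/n$ converges to a constant $h$, almost surely and in $L^1$. By (3), Jensen's inequality and Borel–Cantelli, so does $I_n/n$. If $G$ is transient, then $h>0$ by [12]. This proves the transient case of Theorem 1.

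## 4. Tiles

Let $G$ be recurrent. By (F2), identify $V$ with $\mathbb Z^D\times\Phi$, where $\Phi$ is finite. The *$L$-tiles* are the translates of
$$Q=\{0,\dots,L-1\}^D\times\Phi$$
by $L\mathbb Z^D$. Put $q=|Q|$. For a given path, a tile is *empty* if it is unvisited, *full* if all its vertices are visited, and *mixed* otherwise. Let $M_n$ be the number of mixed tiles of $X[0,n]$.

Let $\bar P,\bar E$ refer to a starting point uniform in $Q$. We compute $I_n$ relative to the actual starting point, so the law of $(I_n)$ is unchanged. Under $\bar P$, each $L\mathbb Z^D$-translation class of $n$-step paths has probability $d^{-n}/q$. In particular, modulo these translations, the walk is stationary and reversible.

Let $\mathcal P$ be the set of finite paths in $G$ that start and end in $Q$ and do not cover $Q$. For $\omega\in\mathcal P$, write $|\omega|$ for its length and $\omega_-,\omega_+$ for its endpoints. The *core* of a mixed tile is the part of the walk between its first and last visits to the tile, translated to lie in $\mathcal P$. The reversed part before the core and the part after it are the two *arms*.

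For $x\in Q$, put $e_k(x)=P_x(\tau_Q^+>k)$. Translating the mixed tile to $Q$ and summing over the arms gives, for any $f\ge0$,
$$\bar E\sum_{\text{mixed tiles}}f(\text{core})=\frac1q\sum_{\omega\in\mathcal P}d^{-|\omega|}f(\omega)\sum_{k+l=n-|\omega|}e_k(\omega_-)e_l(\omega_+). \tag{4}$$

A *sojourn* is a maximal subpath contained in one tile. Let $N(\omega)$ be the number of sojourns of $\omega$ in $Q$. Let $N_n$ be the total number of sojourns of $X[0,n]$ in its mixed tiles.

## 5. Quadratic growth: convergence of the entropy

In Sections 5–7, $D=2$ and $L\ge2$ is a power of two. Transplanting flows from $\mathbb Z^2$ along periodic paths of bounded length shows that
$$\rho:=d\max_{y,z\in Q}R_{\rm eff}(y,z)\le C\log L.$$

### 5.1 Counting mixed tiles

**Lemma 4.** *For any probability measure $\nu$ on $Q$,*
$$\sum_{\omega\in\mathcal P}\nu(\omega_-)d^{-|\omega|}\nu(\omega_+)\le C\log^2L,\qquad \sum_{\omega\in\mathcal P}\nu(\omega_-)d^{-|\omega|}\nu(\omega_+)N(\omega)\le CL\log^4L .$$

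*Proof.* Put $A_z=\sum_{t<\tau_z}\nu(X_t)$ and $A(\nu)=\max_{z\in Q}A_z$. By (2), $E_xA_z\le\rho$ for every $x$. Ordering the times and using the Markov property gives Kac's bound $E_xA_z^j\le j!\rho^j$. Hence $P_x(A(\nu)>t)\le2qe^{-t/(2\rho)}$, and so $E_xA(\nu)^2\le C\log^4L$.

The first sum equals $E_\nu A(\nu)$, which gives the first bound.

Let $\nu'$ be uniform on the inner boundary of $Q$, which has at most $CL$ vertices. Every sojourn except the first starts on this boundary. So the second sum is at most $E_\nu[A(\nu)(1+CL\,A(\nu'))]$. Apply Cauchy–Schwarz. ∎

Part (a) of the next lemma is a version of the Kesten–Spitzer ratio theorem [5].

**Lemma 5.** *(a) For each $L$ there is a probability measure $\mu$ on $Q$ such that $e_k(x)\log k\to\mu(x)/\kappa$ for all $x\in Q$.*

*(b) There is $\delta\in(0,1/10]$ such that, for all large $n$ and $2\le L\le n^\delta$,*
$$\bar EM_n\le C\frac{n\log^2L}{L^2\log^2n},\qquad \bar EN_n\le C\frac{n\log^4L}{L\log^2n}. \tag{5}$$

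*Proof.* (a) For $0<\lambda<1$, let $G_\lambda=\sum_t\lambda^tP^t$. Its diagonal entries all equal $g(\lambda)\sim\kappa\log\frac1{1-\lambda}$. Fix $z\in Q$ and put
$$\alpha_\lambda(x)=E_x\lambda^{\tau_z},\qquad a_\lambda(x)=g(\lambda)-G_\lambda(x,z)=g(\lambda)(1-\alpha_\lambda(x)).$$
By symmetry and the strong Markov property,
$$(1+\alpha_\lambda(x))a_\lambda(x)=g(\lambda)(1-\alpha_\lambda(x)^2)=\sum_t\lambda^tP_x(X_t=x,\ t<\tau_z).$$
By (2) and recurrence, $a_\lambda(x)$ therefore has a finite limit $a(x)$ as $\lambda\uparrow1$.

For $x,y\in Q$, let $K_\lambda(x,y)=E_x[\lambda^{\tau_Q^+};X_{\tau_Q^+}=y]$. On $Q$ we have $G_\lambda(\cdot,z)=\mathbf 1_z+K_\lambda G_\lambda(\cdot,z)$. This rearranges to
$$g(\lambda)(1-\lambda)\sum_k\lambda^ke_k=g(\lambda)(1-K_\lambda1)=\mathbf 1_z+a_\lambda-K_\lambda a_\lambda .$$
The right side tends to $\mu:=\mathbf 1_z+a-K_1a$, which is thus nonnegative. It has total mass one because $K_1$ is symmetric and stochastic. Since $e_k(x)$ decreases in $k$, Karamata's Tauberian theorem proves (a).

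(b) Put $s=\lfloor\sqrt n\rfloor$. For $x,y\in Q$, splitting the walk from $y$ at $\tau_x$ gives $\sum_{t\le s}P^t(x,y)\ge g_s-\rho$. Decomposing at the last visit to $Q$ up to time $s$ gives
$$1=\sum_{y\in Q}\sum_{t\le s}P^t(x,y)e_{s-t}(y)\ge(g_s-\rho)\sum_{y\in Q}e_s(y).$$
If $\delta$ is small, it follows that $\sum_ye_s(y)\le C/\log n$.

The inner sum in (4) is at most $n\,e_s(\omega_-)e_s(\omega_+)+2s$. Apply Lemma 4 with $\nu$ proportional to $e_s$ for the first term, and with $\nu$ uniform for the second. Since $sq^2\le Cn/\log^2n$, this gives (5). ∎

### 5.2 A local approximation of the information

For $\omega\in\mathcal P$, let $S(\omega)$ be the subset of $Q$ that it visits. Let $\Delta(\omega)=((x_i,y_i))_{i\le N(\omega)}$ list the first and last vertices of its sojourns in $Q$.

Given such a list $\Delta$, choose independent paths inside $Q$ from $x_i$ to $y_i$, giving a path $\eta$ probability proportional to $d^{-|\eta|}$. Let $\pi_\Delta$ be the law of the union of their vertex sets. Define
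$$F(\omega)=\min\{q,\,-\log\pi_{\Delta(\omega)}(S(\omega))\},\qquad W_n=\sum_{\text{mixed tiles}}F(\text{core}).$$
Thus $0\le F\le q$.

**Lemma 6.** *For every starting point $x$, we have $E_xe^{W_n-I_n}\le dq^2(n+1)$.*

*Proof.* The *skeleton* of a path is the ordered list of the endpoint pairs of all its sojourns. Let $\nu(\sigma)$ be the sum of $d^{-|\eta|}$ over paths $\eta$ of any length with skeleton $\sigma$. After these weights are normalized, the sojourns are independent, with the laws used to define $\pi_\Delta$.

The skeleton $\sigma$ and the range $A$ determine the value $W(\sigma,A)$ of $W_n$. Dropping the restriction on the length gives
$$P_x(\text{skeleton}=\sigma,\ R_n=A)\le\nu(\sigma)e^{-W(\sigma,A)}.$$
Multiply by $e^{W(\sigma,A)}p_n(A)$ and sum over $A$ and $\sigma$. We get $E_xe^{W_n-I_n}\le\sum_\sigma\nu(\sigma)$, where $\sigma$ runs over skeletons from $x$ with at most $n+1$ sojourns.

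This last sum is the expected number of time points in the first $n+1$ sojourns of the infinite walk. The resistance from a vertex to the complement of its tile is at most $q$. So each sojourn contributes at most $dq^2$. ∎

**Lemma 7.** *For all large $n$ and $2\le L\le n^\delta$,*
$$-C\log n\le H_n-\bar EW_n\le C\frac{n\log^5L}{L\log^2n}+Cn^{1-\delta}. \tag{6}$$
*The same upper bound holds for $\bar E|I_n-W_n|$.*

*Proof.* Lemma 6 and Jensen's inequality give $\bar E(W_n-I_n)^+\le C\log n$. So it suffices to prove the upper bound in (6). Entropies below are computed for a fixed starting point and then averaged over it. By periodicity, the average can be taken over any larger tile.

Let $\mathcal T_L$ record whether each $L$-tile is empty, full or mixed. Let $L_*$ be the largest power of two not exceeding $n^\delta$. The $L_*$-tiles containing $X_0,X_{L_*},X_{2L_*},\dots$ form a sequence with bounded jumps, and each visited tile is within a bounded number of tiles of this sequence. So $\mathcal T_{L_*}$ takes at most $e^{Cn/L_*}$ values.

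Given $\mathcal T_{2L'}$, we determine $\mathcal T_{L'}$ by specifying the types of the four children of each mixed $2L'$-tile. Summing (5) over the scales gives
$$H(\mathcal T_L)\le C\frac{n\log^2L}{L^2\log^2n}+Cn^{1-\delta}.$$

Given $\mathcal T_L$, the range is determined by the pairs $(\Delta,S)$ of the mixed tiles. If $\Delta$ has $N$ entries, give the pair $(\Delta,S)$ the weight
$$(2q^2)^{-N}\cdot\tfrac12\max\{\pi_\Delta(S),e^{-q}\}.$$
These weights sum to at most one. Gibbs' inequality, applied to their product over the mixed tiles, gives
$$H_n\le H(\mathcal T_L)+\bar EW_n+C(\log L)\,\bar EN_n .$$
Now use (5). ∎

### 5.3 The constant

Fix $L$. By Lemma 5(a), the inner sum in (4), multiplied by $\log^2n/n$, tends to $\kappa^{-2}\mu(\omega_-)\mu(\omega_+)$. This product is also bounded uniformly in $\omega$ and $n$. By Lemma 4, $\sum_{\omega\in\mathcal P}d^{-|\omega|}<\infty$. Dominated convergence gives
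$$\frac{\log^2n}{n}\bar EW_n\longrightarrow h_L:=\frac1{\kappa^2q}\sum_{\omega\in\mathcal P}\mu(\omega_-)d^{-|\omega|}\mu(\omega_+)F(\omega). \tag{7}$$

By (6), every limit point of $H_n\log^2n/n$ lies in $[h_L,\ h_L+CL^{-1}\log^5L]$. Letting $L\to\infty$ proves
$$\lim_{n\to\infty}\frac{\log^2n}{n}H_n=h:=\lim_{L\to\infty}h_L<\infty. \tag{8}$$

To see that $h>0$, take $L=2$ and $f=1$ in (4). The paths of length zero already give $\bar EM_n\ge cn/\log^2n$. Every mixed $2$-tile is within bounded distance of $\partial R_n$. Hence $b_n\ge cn/\log^2n$, and (F1) applies.

## 6. Quadratic growth: almost sure convergence

Fix $L$; in this section constants may depend on it. We work under $\bar P$. For $2^{j-1}<n\le2^j$, put
$$m=\lfloor2^j/j^{10}\rfloor,\qquad K=\lfloor n/m\rfloor .$$
Block $i$ is the path $X[im,(i+1)m]$, where $(i+1)m\le2^j$. Note that $\log m\sim\log n$.

By Azuma's inequality, a sum of $K$ martingale differences bounded by $Cm$ exceeds $2^j/j^3$ in absolute value with probability at most $2e^{-cj^4}$. This is summable over $j$ and the $O(j^{10})$ values of $K$. So the block martingales below are almost surely $o(n/\log^2n)$.

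**Upper bound.** We have $I_n\le\sum_{i<K}J_{im,(i+1)m}+m\log d$. The summands are independent, and by (3) they have mean at most $H_m+\log(m+1)$. Thus (8) gives $\limsup I_n\log^2n/n\le h$ almost surely.

**Lower bound.** Let $W^{(i)}$ be the functional $W$ of block $i$. Let $Z_i$ count the tiles that are mixed for block $i$ and are visited during $[0,im]\cup[(i+1)m,2^j]$. Every other mixed tile of block $i<K$ has the same core in $X[0,n]$ as in the block. Hence
$$W_n\ge\sum_{i<K}W^{(i)}-q\sum_iZ_i. \tag{9}$$

We first note that $|E_xW_m-E_yW_m|\le C$ for all $x,y$. Indeed, let $T$ be the hitting time of the $L\mathbb Z^2$-orbit of $y$. Then $E_xT\le C$, because the quotient chain is finite and irreducible. The values of $W$ on $X[0,m]$ and $X[T,T+m]$ differ by at most $2q(T+1)$. So by (7) and the martingale bound, almost surely
$$\sum_{i<K}W^{(i)}=(h_L+o(1))\,n/\log^2n. \tag{10}$$

Next we show that $\|M_m\|_2\le Cm/j^2$. Cut $[0,m]$ into pieces of length $s=\lfloor\sqrt m\rfloor$ and a shorter remainder. A mixed tile is mixed for some piece. Each piece has at most $s+1$ mixed tiles. For a piece of length $s$, the conditional mean of this number is at most $q\bar EM_s\le Cs/j^2$. The martingale part of the sum has $L^2$ norm at most $Cm^{3/4}$, which proves the bound.

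For a finite set $B$ and any $x$,
$$E_x|B\cap R_{2^j}|\le\frac1{g_{2^j}}\sum_{t\le2^{j+1}}P_x(X_t\in B)\le\frac Cj\Big(\frac m{j^2}+|B|\log j\Big).$$
Here we split the sum at $t=m/j^2$ and used (F3). Ordering pairs of points of $B$ by their hitting times gives
$$E_x|B\cap R_{2^j}|^2\le2\big(\sup_yE_y|B\cap R_{2^j}|\big)^2.$$

Apply these bounds to the walk after block $i$, with $B$ the union of the mixed tiles of that block. Reversibility gives the same bounds for the walk before the block. We obtain $\|Z_i\|_2\le Cm(\log j)/j^3$. By the Minkowski and Chebyshev inequalities, for every $\eta>0$,
$$\bar P\Big(\sum_iZ_i>\eta\,2^j/j^2\Big)\le\frac{C\log^2j}{\eta^2j^2}.$$
This is summable in $j$. So (9) and (10) give $\liminf W_n\log^2n/n\ge h_L$ almost surely.

By Lemma 6 and Borel–Cantelli, almost surely $I_n\ge W_n-3\log n$ for all large $n$. Letting $L\to\infty$ proves that $I_n\log^2n/n\to h$ almost surely. Convergence in $L^1$ follows from (8) and Scheffé's lemma. This proves the quadratic case of Theorem 1. ∎

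## 7. Proof of Theorem 2

Let $G=\mathbb Z^2$ and let $n$ be large. Choose the power of two $L$ with $\log^2n\le L<2\log^2n$, so that $q=L^2$. Put
$$\ell=\log\log n,\qquad m=2\lfloor n/\log^{200}n\rfloor .$$
Constants are now absolute. We write $O_1(a)$ for a random variable with $L^1$ norm at most $Ca$. By Lemma 7,
$$I_n=W_n+O_1(n\ell^5/\log^4n). \tag{11}$$

Extend the walk to negative times, with $X_0$ uniform in $Q$ and independent of the increments. Call a sequence $(\xi_k)$ *local* if $\xi_k$ is a fixed function of the $2m$ increments of $X[k-m,k+m]$. Define
$$B(\xi,\eta)=\sum_{0\le k,\ k+m<l\le n}\xi_k\eta_l\mathbf 1\{X_k=X_l\}.$$

### 7.1 Local weights can be replaced by their means

**Lemma 8.** *If $\xi,\eta$ are local and bounded by $1$ in absolute value, then*
$$\operatorname{Var}\big(B(\xi,\eta)-E\xi_0\,E\eta_0\,B(1,1)\big)\le Cn^2/\log^{22}n .$$

*Proof.* Put $\zeta_{kl}=\xi_k\eta_l-E\xi_0E\eta_0$ and $r=\lfloor n/\log^{25}n\rfloor$.

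First consider the terms with $l-k\le r$, grouped according to $k$. Each group is bounded by twice a local time, so it has second moment at most $C\log^2n$. Groups whose indices differ by more than $r+2m$ are independent. The variance of their sum is therefore at most $Cnr\log^2n$.

For the remaining terms we bound the second moment, which is the sum of
$$E\big[\zeta_{kl}\zeta_{k'l'}\mathbf 1\{X_k=X_l,\ X_{k'}=X_{l'}\}\big],\qquad l-k>r,\quad l'-k'>r. \tag{12}$$
Order the four times, and let $Y_1,Y_2,Y_3$ be the displacements over the three gaps. The event in (12) has one of the forms
$$Y_1=Y_3=0;\qquad Y_2=Y_1+Y_3=0;\qquad Y_1+Y_2=Y_2+Y_3=0 .$$

Suppose some gap is at most $r$. In the first form it must be the middle gap, and in the second it must be an outer gap. In every case the event has probability at most $C/((a+1)(b+1))$, where $a,b$ are the other two gaps. These terms contribute at most $Cnr\log^2n$.

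Suppose all gaps exceed $r$. The windows of radius $m$ about the four times are then disjoint, so $E[\zeta_{kl}\zeta_{k'l'}]=0$. Condition on the increments in these windows. Then $Y_i=Y_i'+v_i$, where $v_i$ is a sum of $2m$ known increments and the $Y_i'$ are independent displacements of at least $r/2$ steps.

Let $\Pi(v_1,v_2,v_3)$ be the conditional probability of the event. In the first two forms it is a product of two transition probabilities. In the third it is
$$\sum_xP(Y_1'=x-v_1)P(Y_2'=-x-v_2)P(Y_3'=x-v_3).$$
Each $v_i$ has even coordinate sum, so in all cases (F3) and (F4) give
$$|\Pi(v_1,v_2,v_3)-\Pi(0,0,0)|\le Cr^{-5/2}\sum_i|v_i| .$$
Thus (12) is $O(\sqrt m\,r^{-5/2})$. These terms contribute at most $Cn^4\sqrt m\,r^{-5/2}\le Cn^2/\log^{37}n$. ∎

### 7.2 Returns after a long time

Uniformly in $x,y$ and $t\le n$, we have
$$P_x(y\in X[m/2,n])\le\theta:=\frac{C\ell}{\log n},\qquad P_x\big(Q\text{ is mixed for }X[m/2+1,t]\big)\le\frac{C\ell^3}{\log^2n}. \tag{13}$$
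The first probability is at most $g_n^{-1}\sum_{s=m/2}^{2n}P^s(x,y)$, which gives the first bound.

For the second, split $[m/2+1,t]$ into $O(\ell)$ intervals $[s,s+u]$ with $u\le s$. The tile must be mixed for one of them. For a given interval, this has probability at most
$$\frac Cs\sum_zP_z(Q\text{ is mixed for }X[0,u])=\frac{Cq}s\bar EM_u\le\frac{C\ell^2}{\log^2n}.$$
Here we used (5) if $u\ge\sqrt n$, and $M_u\le u+1$ otherwise.

### 7.3 Expansions of $I_n$ and $|R_n|$

Let $Q(k)$ be the tile containing $X_k$. Let $F_{k,t}$ be its contribution to the functional $W$ of $X[k,t]$; this is zero if the tile is full. Put
$$v_k=F_{k,n}\mathbf 1\{Q(k)\cap X[0,k-1]=\emptyset\},\qquad \tilde w_k=F_{k,k+m}\mathbf 1\{Q(k)\cap X[k-m,k-1]=\emptyset\}.$$
Then $W_n=\sum_{k=0}^nv_k$.

Let $\mathcal E_k$ be the event that $Q(k)$ is not visited during $[k-m/2,k-1]$ and not covered during $[k,k+m/2]$. We have $\tilde w_k\le q\mathbf 1_{\mathcal E_k}$. The same bound holds for $v_k$ when $m\le k\le n-m$. The indices $k\in[0,m/2]$ for which $\mathcal E_k$ occurs give distinct mixed tiles of $X[0,m/2]$. By stationarity and (5),
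$$q\,\bar P(\mathcal E_k)\le C\ell^2/\log^2n. \tag{14}$$

Define
$$\begin{aligned}f_k^+&=\mathbf 1\{X_k\in X[k+m+1,n]\},& u_k^+&=\mathbf 1\{X_k\notin X[k+1,k+m]\},\\ f_k^-&=\mathbf 1\{X_k\in X[0,k-m-1]\},& u_k^-&=\mathbf 1\{X_k\notin X[k-m,k-1]\},\end{aligned}$$
and
$$c_k^+=\sum_{l=k+m+1}^nu_l^+\mathbf 1\{X_l=X_k\},\qquad c_k^-=\sum_{l=0}^{k-m-1}u_l^-\mathbf 1\{X_l=X_k\}.$$

Let $m\le k\le n-m$. If $Q(k)$ is mixed for neither $X[0,k-m-1]$ nor $X[k+m+1,n]$, then
$$v_k=\tilde w_k(1-f_k^-)(1-f_k^+). \tag{15}$$
Indeed, if either of these paths covers the tile, both sides vanish. If neither visits it, then $v_k=\tilde w_k$.

Translate $Q(k)$ to $Q$ and condition on the translated path $X[k-m/2,k+m/2]$. This determines $\mathcal E_k$, and the forward and backward continuations are independent simple random walks. By (13), the conditional probability that (15) fails is at most $C\ell^3/\log^2n$. The conditional probability that $f_k^-f_k^+=1$ is at most $\theta^2$.

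The visits counted by $c_k^\pm$ are more than $m$ steps apart. By (13) and the strong Markov property, the conditional probability that $c_k^\pm\ge i$ is at most $\theta^i$. So $c_k^\pm$ and $(c_k^\pm-1)^+$ have conditional means at most $2\theta$ and $2\theta^2$ respectively.

By considering the last and first visits to $X_k$ during $[0,n]$, we see that
$$|c_k^\pm-f_k^\pm|\le(c_k^\pm-1)^++\mathbf 1\{X_k\in X[-m,-1]\cup X[n+1,n+m]\}.$$
The last indicator, summed over $k$, has mean at most $Cm\log n$. The indices $k<m$ and $k>n-m$ contribute $O_1(qm\log n)$ to both $\sum v_k$ and $\sum\tilde w_k(1-c_k^--c_k^+)$. Combining these estimates with (11) and (14) gives
$$I_n=\sum_{k=0}^n\tilde w_k(1-c_k^--c_k^+)+O_1(n\ell^5/\log^4n).$$

Now take conditional expectations given all the increments. This is a contraction in $L^1$, and it leaves $I_n$ and $c_k^\pm$ unchanged. Since $X_k\bmod L$ is uniform and independent of the increments, it replaces $\tilde w$ by a local sequence $w$ with $0\le w_k\le q$. Thus
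$$I_n=\sum_{k=0}^nw_k-B(w,u^+)-B(u^-,w)+O_1(n\ell^5/\log^4n). \tag{16}$$

Counting vertices by their last visits gives $|R_n|=\sum_{k=0}^nu_k^+(1-f_k^+)+O(m)$. We replace $f_k^+$ by $c_k^+$ as before. In place of (14) we use that the probability of no return within $m/2$ steps is $O(1/\log n)$. The result is
$$|R_n|=\sum_{k=0}^nu_k^+-B(u^+,u^+)+O_1(n\ell^2/\log^3n). \tag{17}$$

### 7.4 Conclusion

Put $\bar w=Ew_0$ and $\bar u=Eu_0^\pm\sim\pi/\log n$. By (14) and the bound on the conditional mean of $c_k^\pm$, both $B$ terms in (16) have mean $O(n\ell^3/\log^3n)$. Taking expectations in (16) and using (8) shows that $\bar w\sim h/\log^2n$.

By locality, the single sums in (16) and (17) have standard deviation at most $Cq\sqrt{nm}$, which is negligible. Put $B^\circ=B(1,1)-EB(1,1)$. Centre (16) and (17), and apply Lemma 8 to the sequences $w/q$ and $u^\pm$. This gives
$$I_n-H_n=-2\bar w\bar u\,B^\circ+O_1(n\ell^5/\log^4n),$$
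$$|R_n|-E|R_n|=-\bar u^2B^\circ+O_1(n\ell^2/\log^3n).$$
Eliminating $B^\circ$, we get
$$I_n-H_n=\frac{2\bar w}{\bar u}\big(|R_n|-E|R_n|\big)+O_1(n\ell^5/\log^4n).$$
Since $2\bar w/\bar u\sim2h/(\pi\log n)$, both assertions of Theorem 2 follow from (F4). ∎

## 8. Linear growth

Let $D=1$ and $L=1$. Call the $\mathbb Z$-coordinate $\varphi(x)$ the *level* of $x$. After passing to a subgroup of $\mathbb Z$, we may assume that the levels of neighbours differ by at most one. Let $Q_j$ be the tile at level $j$, so that $Q=Q_0$.

By symmetry, the drift of $\varphi$ has mean zero on the finite quotient. Solving the Poisson equation there gives a harmonic function that differs from $\varphi$ by a periodic function. The martingale invariance principle then shows that $\varphi(X)$ rescales to a nondegenerate Brownian motion. Doob's inequality gives $\bar E\max_{t\le n}|\varphi(X_t)|\le C\sqrt n$. Optional stopping gives
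$$P_z(\tau_{Q_b}<\tau_Q)=(\varphi(z)+O(1))/b,\qquad 0<\varphi(z)\le b. \tag{18}$$

The last-visit decomposition gives $P_y(\tau_y^+>k)\le1/g_k$. For $z\neq y$ we also have $P_y(\tau_z<\tau_y^+)\ge1/(d\operatorname{dist}(y,z))$. Hence
$$e_k(x)\le\frac C{\sqrt{k+1}},\qquad P_z(\tau_Q>k)\le\frac{C|\varphi(z)|}{\sqrt{k+1}}. \tag{19}$$
So the inner sum in (4) is bounded. By (2), $\sum_{\omega\in\mathcal P}d^{-|\omega|}<\infty$. It follows that $\bar EM_n\le C$.

Call a mixed tile $Q_j$ *$s$-exposed* if both $Q_{j-s}$ and $Q_{j+s}$ are visited, and the $s$ tiles next to $Q_j$ on at least one side are all full. Let $\chi(s)$ be the supremum over $n$ of the expected number of $s$-exposed tiles. The next lemma is a relative of the rarity of points of increase of random walks; compare [10].

**Lemma 9.** *$\chi(s)\to0$ as $s\to\infty$.*

*Proof.* Decompose according to the core, as in (4). A core $\omega$ contributes at most $Cd^{-|\omega|}$. By dominated convergence, it suffices to show that the contribution of each fixed $\omega$ tends to zero, uniformly in $n$. Constants may now depend on $\omega$.

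Choose $r$ larger than $|\omega|$ and than the diameter of $Q$ in $G$. Take it also so large that the probability in (18) is at least $\varphi(z)/(2b)$ whenever $\varphi(z)\ge r$. Let $s>3r$.

If the tile is $s$-exposed, its two arms lie on opposite sides of it and both reach level distance $s$. One arm covers all tiles at distances $r+1,\dots,s$ on its side. By reversing time or the sign of $\varphi$, it suffices to treat the case where the arm from $y=\omega_+$ covers $Q_{r+1},\dots,Q_s$. We may then assume that some path from $x=\omega_-$ reaches level $-r$ through levels $-r,\dots,-1$. Fix such a path.

Let $\sigma$ be the time at which $Q_{r+1}\cup\dots\cup Q_s$ is covered, and put
$$\beta_s=E_y[\varphi(X_\sigma);\ \sigma<\tau_Q^+].$$
By (19) and the strong Markov property at $\sigma$, the contribution is at most
$$\sum_{k+l=n-|\omega|}e_k(x)P_y(\sigma\le l<\tau_Q^+)\le C\beta_s .$$

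It remains to show that $\beta_s\to0$. Start a walk at level $r$, and let $b$ be large. For $i\in\{3r,6r,\dots\}$ with $i\le s$, let $A_i$ be the event that the walk does the following, in order.

1. It reaches $Q_i$ before $Q_0$, first entering at the translate of $x$.
2. It follows the translate of $\omega$.
3. Before returning to $Q_i$, it covers $Q_{i+r+1},\dots,Q_{i+s}$ and afterwards reaches $Q_b$ for the first time.

On $A_i$, at time $\tau_{Q_b}$, the tile $Q_i$ is mixed while $Q_{i+r+1},\dots,Q_{i+s}$ are full. So the events $A_i$ are disjoint. They are contained in $\{\tau_{Q_b}<\tau_{Q_0}\}$, which has probability at most $C/b$.

Step 1 has probability at least $c/i$. Indeed, by (18) the walk reaches level $i-r$ before level $0$ with probability at least $c/i$. It can then move in fewer than $r$ steps to the end of the translated fixed path, and follow that path backwards.

Step 2 has constant probability. By (18), step 3 has probability at least $(\beta_s/2-o(1))/b$ as $b\to\infty$. Therefore $\beta_s\sum_i1/i\le C$, which gives $\beta_s\le C/\log s$. ∎

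**Upper bound.** List in increasing order the lowest visited level, all mixed levels, and the highest visited level. The expected length of this list is bounded. The list and the visited subsets of its tiles determine $R_n$. We encode them as follows.

Each extreme level has entropy at most $\frac12\log n+C$, because its absolute value has mean $O(\sqrt n)$. The length of the list, the visited subsets, and the index of one largest gap in the list have total entropy at most $C$. For every other gap, record whether it exceeds $s$. Then record its size, at cost $\log n$ if it does and $\log s$ if it does not. The size of the chosen largest gap is now determined.

If one of the other gaps exceeds $s$, its endpoint facing the chosen largest gap is $s$-exposed. Different gaps give different endpoints. Hence
$$H_n\le(1+\chi(s))\log n+C\log s+C .$$
By Lemma 9, $\limsup H_n/\log n\le1$.

**Lower bound.** Put $s=\lfloor n/\log n\rfloor$. Let $T_+$ and $T_-$ be the first times at which the highest and lowest levels of $X[0,n]$ are attained. Let
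$$\mathcal G_n=\{|T_+-T_-|>s,\ \max(T_+,T_-)<n-s\}.$$
The times of the maximum and minimum of Brownian motion on $[0,1]$ are almost surely unique, distinct and smaller than $1$. So $P(\mathcal G_n)\to1$.

Fix a set $A$. On $\{R_n=A\}\cap\mathcal G_n$, after first hitting each extreme level of $A$, the walk avoids the next level beyond it for $s$ steps. These two time intervals are disjoint. By (19) and the strong Markov property, $P(R_n=A,\ \mathcal G_n)\le C/s$.

For $\eta>0$, at most $n^{1-\eta}$ sets $A$ satisfy $p_n(A)\ge n^{-1+\eta}$. Therefore
$$P\big(I_n\le(1-\eta)\log n\big)\le P(\mathcal G_n^c)+Cn^{1-\eta}/s\longrightarrow0 .$$
Since $I_n\ge0$, this gives $E(1-I_n/\log n)^+\to0$. Together with the upper bound on the mean, it proves that $I_n/\log n\to1$ in $L^1$. This completes the proof of Theorem 1. ∎
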